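\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsfonts}

\title{Minimal or incomparable subspaces:\\ a short proof by Baire category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\bb}{bb}
\newcommand{\emb}{\sqsubseteq}
\newcommand{\spn}[1]{\langle #1\rangle}
\newcommand{\go}{\mathfrak}
\newcommand{\ku}{\mathcal}
\newcommand{\pf}{\par\smallskip\noindent{\it Proof : }}
\newcommand{\pff}{\hfill$\Box$\par\smallskip}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Rosendal's theorem that a Banach space with
no minimal subspace has a continuum of pairwise incomparable
subspaces. The proof consists of two countable diagonalisations and a
Baire category argument. It applies to a general class of analytic
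quasi-orders on block sequences, and it also yields the
tight--minimal dichotomy of Ferenczi and Rosendal.
\end{abstract}

\section{Introduction.}

This paper concerns the relation of embeddability between the
subspaces of a Banach space. Its purpose is to give an elementary
proof of the main result of C.~Rosendal's article \cite{r1}:

\begin{thm}\label{main}
Every infinite dimensional Banach space without a minimal subspace
has a continuum of pairwise incomparable subspaces.
\end{thm}

Subspaces of Banach spaces are closed and infinite dimensional
throughout, and the scalars are real or complex. We write
$\go Y\emb\go Z$ when $\go Y$ is isomorphic to a subspace of $\go Z$.
A space $\go Y$ is {\em minimal} if $\go Y\emb\go Z$ for every
subspace $\go Z$ of $\go Y$, and $\go Y,\go Z$ are {\em incomparable}
if $\go Y\not\emb\go Z$ and $\go Z\not\emb\go Y$. As in \cite{r1}, we
obtain a continuum in the strong sense of a perfect antichain: the
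subspaces are spanned by a Cantor set of subsequences of one basic
sequence.

We know of two earlier routes to Theorem \ref{main}. The original one
uses Gowers' determinacy theorem for analytic sets \cite{g}, the
solution of the distortion problem \cite{os} and the theory of Borel
quasi-orders \cite{hms}. It is carried out under Martin's axiom and
the negation of the continuum hypothesis, which are then removed by
absoluteness.

The second route goes through the dichotomy of V.~Ferenczi and
Rosendal \cite{fr}, by which every space has a minimal or a tight
subspace; see \cite{cf,crf} for extensions. Ferenczi and G.~Godefroy
\cite{fg} characterised tightness by Baire category and noted that a
perfect antichain in a tight space then comes from the theorems of
Kuratowski--Ulam and Mycielski. On this route the work lies in the
dichotomy. Its proof turns the failure of tightness into a winning
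strategy in a generalised asymptotic game, by means of open
determinacy and approximation by nets. It then makes the embedding
constants uniform, transfers the strategies to a second game and
stabilises the winning positions of that game.

The proof below uses none of these results, and has no games, nets or
estimates of constants. We attach a Baire category condition directly
to each finite piece of an embedding, and we read these pieces off a
continuous parametrisation of the relation $\emb$. A piece can then be
extended simply because a countable union of meagre sets is meagre.
The norm plays no part until the routine translation in Section
\ref{banach}.

Several ideas are inherited. The plan of stabilising a countable set
of states and ending with a composition of two embeddings comes from
the work of A.~Pelczar \cite{p}, Ferenczi \cite{f} and
Ferenczi--Rosendal \cite{fr}. States that carry two finite dimensional
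spaces, and a double diagonalisation like that of Lemma \ref{stable},
occur in a game theoretic setting in \cite{r2}. Definition \ref{tight}
and Lemma \ref{antichain} are adapted from \cite{fg}.

We first list the textbook facts on which the proof depends.

\subsection{Descriptive set theory.}

A subset of a Polish space is {\em analytic} if it is empty or a
continuous image of $\N^\N$. Projections of Borel sets and continuous
preimages of analytic sets are analytic. Let $P$ be a non empty Polish
space without isolated points. The following can be found in
\cite{ke}.

\begin{itemize}
\item Analytic sets have the Baire property. In particular, a non
meagre analytic subset of $P$ is comeagre in some non empty open set
((21.6) and (8.26)).
\item (Kuratowski--Ulam, (8.41).) If $R\subseteq P^2$ has the Baire
property and all its vertical sections are meagre, then $R$ is meagre.
\item (Mycielski, (19.1).) If $R\subseteq P^2$ is meagre, there is a
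Cantor set $C\subseteq P$ such that $(x,y)\notin R$ for all distinct
$x,y\in C$.
\end{itemize}

For a countably infinite set $X$, we denote by $2^X$ the Cantor space
of its subsets. The finite subsets form a countable dense set, so the
infinite subsets form a comeagre Polish subspace without isolated
points.

\subsection{Block sequences.}

Let $V$ be a vector space with Hamel basis $(e_i)_{i\in\N}$ over a
countable field $\F$, and write $\spn A$ for the $\F$-linear span of
$A\subseteq V$. For non zero vectors, $x<y$ means that the support of
$x$ ends before that of $y$ begins. A {\em block sequence} is an
infinite sequence $X=(x_i)$ of non zero vectors with
$x_0<x_1<\ldots$. The block sequences form a closed subset $\bb$ of
the Polish space $V^\N$, where $V$ is discrete.

We identify a block sequence $X$ with its set of terms. Its infinite
subsets are then block sequences too, and $2^X$ and $\bb$ induce the
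same topology on them. Put $Y\leq X$ if $Y\subseteq\spn X$, and call
$X/n=(x_i)_{i\geq n}$ a {\em tail} of $X$. Comparing supports, one
sees that $Y\leq X$ implies $Y/n\leq X/n$. Likewise, a vector $v$
supported in $\{0,\ldots,n\}$ lies in $\spn X$ only if it lies in
$\spn{x_0,\ldots,x_n}$. Hence
\begin{equation}\label{clopen}
\{X\in\bb\mid v\in\spn X\}\ \text{ is clopen for every }v\in V.
\end{equation}

Theorem \ref{main} will be deduced from the next statement.

\begin{thm}\label{general}
Let $\preceq$ be an analytic quasi-order (a reflexive and transitive
relation) on $\bb$ such that $Y\preceq Z$ holds whenever
\begin{itemize}
\item[(a)] $Y\leq Z$, or
\item[(b)] $y_i=z_i$ for all but finitely many $i$.
\end{itemize}
Then either some $Y\in\bb$ satisfies $Y\preceq Z$ for all $Z\leq Y$,
or some $X\in\bb$ has a Cantor set of pairwise
$\preceq$-incomparable subsequences.
\end{thm}

The deduction uses two classical facts (\cite{lt}, 1.a.5, 1.a.9 and
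1.a.11). Every infinite dimensional Banach space contains a basic
sequence. And if $(y_i)$ is a basic sequence, every subspace of its
closed span contains an isomorphic copy of the closed span of a block
sequence of $(y_i)$ with coefficients in $\Q$, or in $\Q+i\Q$ for
complex scalars.

\section{Incomparable and minimal block sequences.}

In this section $\preceq$ is a fixed quasi-order as in Theorem
\ref{general}.

\begin{defi}\label{tight}
For $X,Y\in\bb$ let
$$U(Y,X)=\{A\subseteq X\mid A\text{ is infinite and }Y\preceq A\}.$$
We call $X$ {\em tight} if $U(Y,X)$ is meagre in $2^X$ for every
$Y\leq X$.
\end{defi}

\begin{lemma}\label{antichain}
A tight block sequence $X$ has a Cantor set of pairwise
$\preceq$-incomparable subsequences.
\end{lemma}

\pf The restriction of $\preceq$ to the infinite subsets of $X$ is
analytic, and its vertical sections $U(Y,X)$ are meagre. It is
therefore meagre by the Kuratowski--Ulam theorem, and Mycielski's
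theorem applies.\pff

Call $\ku D\subseteq\bb$ {\em hereditary} if $Z\leq Y\in\ku D$ implies
$Z\in\ku D$, and {\em large below} $X$ if for every $Y\leq X$ there is
$Z\leq Y$ in $\ku D$.

\begin{lemma}\label{diag}
Given countably many hereditary sets that are large below $X$, some
$Y\leq X$ has a tail in each of them.
\end{lemma}

\pf List the sets as $\ku D_0,\ku D_1,\ldots$. Choose
$X\geq X_0\geq X_1\geq\ldots$ with $X_n\in\ku D_n$, and then
$y_n\in X_n$ with $y_0<y_1<\ldots$. The sequence $Y=(y_n)$ satisfies
$Y/n\leq X_n$ for all $n$.\pff

Since $\preceq$ is analytic, there is a continuous map
$w\mapsto(L_w,R_w)$ from $\N^\N$ onto
$\{(L,R)\in\bb^2\mid L\preceq R\}$. We fix one, and think of $w$ as an
embedding of $L_w$ into $R_w$.

\begin{defi}\label{state}
A {\em state} is a triple $p=(s,E,F)$, where $s\in\N^{<\N}$ and $E,F$
are finite subsets of $V$. For $Y,Z\in\bb$, let $M_p(Y,Z)$ be the set
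of $B\subseteq Z$ for which there is $w\in\N^\N$ such that
$$w\text{ extends }s,\qquad E\cup Y\subseteq\spn{L_w},\qquad
R_w\subseteq\spn{F\cup B}.$$
We say that $X\in\bb$ {\em accepts} $p$ if there are $Y,Z\leq X$ such
that $M_p(Y,Z)$ is comeagre in $2^Z$.
\end{defi}

Thus $s$ is a finite piece of an embedding, $E$ lists vectors that its
domain must contain, and $F$ lists vectors that its range may use.
There are countably many states. The displayed conditions are Borel in
$(B,w)$, so $M_p(Y,Z)$ is analytic. Note also that a state accepted by
some $X'\leq X$ is accepted by $X$.

\begin{lemma}\label{basic}
Let $p=(s,E,F)$ be a state and $X\in\bb$.
\begin{itemize}
\item[(i)] If $X$ accepts $p$, then so does every tail of $X$.
\item[(ii)] If $Y,Z\leq X$ and $M_p(Y,Z)$ is non meagre in $2^Z$, then
$X$ accepts $(s^\frown i,E,F\cup G)$ for some $i\in\N$ and some finite
$G\subseteq Z$.
\end{itemize}
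\end{lemma}

\pf (i) Let $Y,Z\leq X$ be such that $M_p(Y,Z)$ is comeagre. Its
intersection with the clopen set $2^{Z/n}$ is comeagre in $2^{Z/n}$
and is contained in $M_p(Y/n,Z/n)$. As $Y/n,Z/n\leq X/n$, the tail
$X/n$ accepts $p$.

(ii) The set $M_p(Y,Z)$ is the union of the analytic sets
$M_{(s^\frown i,E,F)}(Y,Z)$, $i\in\N$. One of these is non meagre, and
hence comeagre in a basic open set
$$\{G\cup B\mid B\subseteq Z/n\},\qquad
G\subseteq\{z_0,\ldots,z_{n-1}\}.$$
This says that $M_{(s^\frown i,E,F\cup G)}(Y,Z/n)$ is comeagre in
$2^{Z/n}$.\pff

\begin{lemma}\label{stable}
There are $X\in\bb$, a set $S$ of states and numbers $n(p)\in\N$, for
$p\in S$, with the following properties.
\begin{itemize}
\item[(i)] Every $Z\leq X$ accepts exactly the states in $S$.
\item[(ii)] If $p=(s,E,F)\in S$ and $D\subseteq X/n(p)$ is finite,
then $(s,E\cup D,F)\in S$.
\end{itemize}
\end{lemma}

\pf For each state $p$, the set
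$$\ku D_p=\{Y\in\bb\mid\text{every $Z\leq Y$ accepts $p$, or no
$Z\leq Y$ accepts $p$}\}$$
is hereditary. It is large below $(e_i)$, since it contains every
block sequence that does not accept $p$. By Lemma \ref{diag}, some
$X_0$ has a tail in each $\ku D_p$. Let $S$ be the set of states
accepted by $X_0$, and let $Z\leq X_0$. Any state accepted by $Z$ lies
in $S$. Conversely, let $p\in S$ and choose $n$ with
$X_0/n\in\ku D_p$. By Lemma \ref{basic}(i), $X_0/n$ accepts $p$. Hence
so does $Z/n\leq X_0/n$, and therefore so does $Z$. This proves (i)
for every $X\leq X_0$.

Next, for $p=(s,E,F)\in S$, consider the hereditary set
$$\ku E_p=\{Y\in\bb\mid (s,E\cup D,F)\in S\text{ for all finite }
D\subseteq\spn Y\}.$$
Given $X'\leq X_0$, there are $Y,Z\leq X'$ with $M_p(Y,Z)$ comeagre.
For finite $D\subseteq\spn Y$ we have
$M_{(s,E\cup D,F)}(Y,Z)=M_p(Y,Z)$ by Definition \ref{state}, so
$Y\in\ku E_p$. Thus $\ku E_p$ is large below $X_0$. A second
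application of Lemma \ref{diag} gives $X\leq X_0$ with a tail $X/n(p)$
in each $\ku E_p$.\pff

Fix $X=(x_j)$, $S$ and $n(p)$ as in Lemma \ref{stable}. The next lemma
is the main step. In the definition of acceptance, the generic
subsequence is the target of an embedding. We now show that a generic
subsequence can serve as the domain, with a target prescribed at will.

\begin{lemma}\label{generic}
Let $p_0=(s_0,E_0,F_0)\in S$ and $Z\leq X$. Then for comeagre many
$A\subseteq X/n(p_0)$ there is $w\in\N^\N$ with $A\subseteq\spn{L_w}$
and $R_w\subseteq\spn{F_0\cup Z}$.
\end{lemma}

\pf Let $p=(s,E,F)\in S$ and $m\in\N$. By Lemma \ref{stable}, $Z$
accepts the state $(s,E\cup\{x_j\mid n(p)\leq j<m\},F)$. So by Lemma
\ref{basic}(ii), applied below $Z$, we can choose a state in $S$ of
the form
$$p*m=\big(s^\frown i,\;E\cup\{x_j\mid n(p)\leq j<m\},\;F\cup G\big),
\qquad G\subseteq\spn Z.$$
For $p\in S$ and $k\in\N$, let $O_{p,k}$ be the set of
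$A\subseteq X/n(p_0)$ such that, for some $m\geq k$,
$$A\cap\{x_j\mid m\leq j<n(p*m)\}=\emptyset.$$
This set is open, and it is dense because it contains every finite
$A$. We show that any $A\in\bigcap_{p,k}O_{p,k}$ is as required.

Starting from $p_0$ and using $A\in O_{p_k,k}$, choose recursively
numbers $m_k\geq k$ and states $p_{k+1}=p_k*m_k$ such that
\begin{equation}\label{gap}
A\cap\{x_j\mid m_k\leq j<n(p_{k+1})\}=\emptyset.
\end{equation}
Write $p_k=(s_k,E_k,F_k)$. The $s_k$ are longer and longer initial
segments of some $w\in\N^\N$, the sets $E_k$ increase, and
$F_k\subseteq\spn{F_0\cup Z}$. Moreover, $A\subseteq\bigcup_kE_k$.
Indeed, given $x_j\in A$, let $k$ be least with $j<m_k$. Then
$j\geq n(p_k)$: for $k=0$ because $A\subseteq X/n(p_0)$, and for $k>0$
by (\ref{gap}), since $j\geq m_{k-1}$. Hence $x_j\in E_{k+1}$.

As $Z$ accepts $p_k$ and comeagre sets are non empty, there is
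$w_k\in\N^\N$ extending $s_k$ such that
$$E_k\subseteq\spn{L_{w_k}}\qquad\text{and}\qquad
R_{w_k}\subseteq\spn{F_k\cup Z}=\spn{F_0\cup Z}.$$
Now $w_k\to w$, so $L_{w_k}\to L_w$ and $R_{w_k}\to R_w$. Each
$x\in A$ lies in $\spn{L_{w_k}}$ for all large $k$, and thus in
$\spn{L_w}$ by (\ref{clopen}). Each term of $R_w$ is a term of
$R_{w_k}$ for all large $k$, and thus lies in $\spn{F_0\cup Z}$.\pff

Together with Lemma \ref{antichain}, the following proves Theorem
\ref{general}.

\begin{thm}\label{dichotomy}
If no block sequence is tight, then there is $Y\in\bb$ such that
$Y\preceq Z$ for all $Z\leq Y$.
\end{thm}

\pf As $X$ is not tight, $U(Y_0,X)$ is non meagre for some
$Y_0\leq X$. This set is contained in
$M_{(\emptyset,\emptyset,\emptyset)}(Y_0,X)$, so Lemma \ref{basic}(ii)
gives a state $p_0=(s_0,\emptyset,F_0)\in S$ with $F_0\subseteq X$.
Increasing $n(p_0)$ preserves the conclusion of Lemma \ref{stable}, so
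we may assume that all elements of $F_0$ precede the tail
$X'=X/n(p_0)$. As $X'$ is not tight either, we can fix $Y\leq X'$ such
that $U(Y,X')$ is non meagre in $2^{X'}$.

Let $Z\leq Y$ be arbitrary and put $d=|F_0|$. Then $Z'=F_0\cup(Z/d)$
is a block sequence that agrees with $Z$ from index $d$ on. The
comeagre set given by Lemma \ref{generic} for $p_0$ and $Z/d$ meets
$U(Y,X')$. So there are $A\in U(Y,X')$ and $w\in\N^\N$ with
$$Y\preceq A\leq L_w\preceq R_w\leq Z'.$$
By (a), (b) and transitivity, $Y\preceq Z$.\pff

\section{Applications to Banach spaces.}\label{banach}

\noindent{\it Proof of Theorem \ref{main} : } Choose a basic sequence
$(e_i)$ in the given space, and let $\go X$ be its closed span. Let
$\F$ be $\Q$ or $\Q+i\Q$, according to the scalars, and let $V$ be the
$\F$-span of $(e_i)$. Denote the closed linear span of $Y\in\bb$ by
$[Y]$, and put
$$Y\preceq Z\iff[Y]\emb[Z].$$
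This is a quasi-order satisfying (a). It satisfies (b) as well: if
$y_i=z_i$ for $i\geq n$, then $[Y]$ and $[Z]$ are both direct sums of
$[Y/n]$ and an $n$-dimensional space. Finally, $Y\preceq Z$ holds if
and only if there are $(u_i)\in\go X^\N$ and an integer $K\geq1$ such
that ${\rm dist}(u_i,\spn Z)=0$ for all $i$ and
$$K^{-1}\Big\|\sum a_iy_i\Big\|\leq\Big\|\sum a_iu_i\Big\|\leq
K\Big\|\sum a_iy_i\Big\|$$
for all finite sequences $(a_i)$ in $\F$. These conditions are Borel
in $(Y,Z,(u_i),K)$, so $\preceq$ is analytic.

Now apply Theorem \ref{general}. In the first case, every subspace of
$[Y]$ contains a copy of $[Z]$ for some $Z\leq Y$, and hence a copy of
$[Y]$. So $[Y]$ is minimal. In the second case, the subsequences in
the Cantor set span pairwise incomparable subspaces.\pff

The same argument gives the dichotomy of \cite{fr}. A basic sequence
$X=(x_j)$ is tight in the sense of that paper if, for every infinite
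dimensional Banach space $\go Y$, there are intervals
$I_0<I_1<\ldots$ of $\N$ such that
$\go Y\not\emb[x_j\mid j\notin\bigcup_{k\in J}I_k]$ for all infinite
$J\subseteq\N$. By Proposition 3.1 of \cite{fg}, such intervals exist
for $\go Y$ if and only if $\{A\subseteq X\mid\go Y\emb[A]\}$ is
meagre.

\begin{thm}{\em (Ferenczi, Rosendal)}
Every infinite dimensional Banach space contains a minimal subspace or
a basic sequence that is tight in the sense of \cite{fr}.
\end{thm}

\pf Let $\preceq$ be as above. If there is no minimal subspace,
Theorem \ref{dichotomy} provides $X\in\bb$ that is tight in the sense
of Definition \ref{tight}. If $\go Y\not\emb[X]$, the set
$\{A\subseteq X\mid\go Y\emb[A]\}$ is empty. Otherwise $[Y]\emb\go Y$
for some $Y\leq X$, and that set is contained in the meagre set
$U(Y,X)$.\pff

\begin{thebibliography}{99}

\bibitem{cf}A. C. C\'aceres-Rigo, V. Ferenczi: Tight-minimal
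dichotomies in Banach spaces, \emph{arXiv:2312.00721}.

\bibitem{crf}W. Cuellar Carrera, N. de Rancourt, V. Ferenczi: Local
Banach-space dichotomies and ergodic spaces, \emph{arXiv:2005.06458}.

\bibitem{f}V. Ferenczi: Minimal subspaces and isomorphically
homogeneous sequences in a Banach space, \emph{Israel J. Math.
{\bf 156} (2006)}.

\bibitem{fg}V. Ferenczi, G. Godefroy: Tightness of Banach spaces and
Baire category, \emph{arXiv:1111.6444}.

\bibitem{fr}V. Ferenczi, C. Rosendal: Banach spaces without minimal
subspaces, \emph{J. Funct. Anal. {\bf 257} (2009); arXiv:0711.1350}.

\bibitem{g}W. T. Gowers: An infinite Ramsey theorem and some
Banach-space dichotomies, \emph{Ann. of Math. (2) {\bf 156} (2002)}.

\bibitem{hms}L. Harrington, D. Marker, S. Shelah: Borel orderings,
\emph{Trans. Amer. Math. Soc. {\bf 310} (1988)}.

\bibitem{ke}A. S. Kechris: Classical descriptive set theory,
\emph{Springer, New York (1995)}.

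\bibitem{lt}J. Lindenstrauss, L. Tzafriri: Classical Banach spaces I,
\emph{Springer, Berlin (1977)}.

\bibitem{os}E. Odell, T. Schlumprecht: The distortion problem,
\emph{Acta Math. {\bf 173} (1994)}.

\bibitem{p}A. M. Pelczar: Subsymmetric sequences and minimal spaces,
\emph{Proc. Amer. Math. Soc. {\bf 131} (2003)}.

\bibitem{r1}C. Rosendal: Incomparable, non-isomorphic and minimal
Banach spaces, \emph{Fund. Math. {\bf 183} (2004), 253--274}.

\bibitem{r2}C. Rosendal: $\alpha$-minimal Banach spaces,
\emph{J. Funct. Anal. {\bf 262} (2012); arXiv:1104.3543}.

\end{thebibliography}
\end{document}
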